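\documentclass[reqno]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Minimal implicitness of Poisson integrators]
{The Minimal Implicitness of Symplectic and Lie-Poisson Integrators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we determine how implicit a symplectic or Poisson integrator
for general Hamiltonians has to be. We admit every one-step method which
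evaluates finitely many derivatives of the Hamiltonian at finitely many
points, combines them with the time step by arbitrary smooth operations, and
solves nondegenerate systems of equations. If such a method preserves a
Poisson structure of rank $2n$, then one of its systems has at least $n$
unknowns, and this bound is attained near regular points. In particular, no
explicit method of this kind is symplectic, or even preserves a symplectic
form depending locally on the Hamiltonian. For Lie-Poisson integrators which
use only nearby values of the gradient and are defined near the origin of
$\fg^*$, the least number of unknowns is exactly the smallest codimension of
an abelian subalgebra of $\fg$; it is attained by a discrete
Euler-Poincar\'{e} algorithm. Finally, the number of nearby evaluations which
an explicit method needs in order to be symplectic up to $O(h^q)$ is shown to
be of order $\log q$, so that Newton's iteration is optimal up to a constant
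factor.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to find the size of the nonlinear systems that a
numerical integrator must solve if it is to preserve a symplectic or Poisson
structure for general Hamiltonians. In particular, we shall decide whether
the implicit equations of discrete Euler-Poincar\'{e} theory can be avoided,
and how far they can be reduced.

Let $G$ be a Lie group with Lie algebra $\fg$. Marsden, Pekarsky, and
Shkoller \cite{MPS} approximate the Lie-Poisson equation
$\dot\mu=-\ad^*_{dH(\mu)}\mu$ by the discrete Lie-Poisson (DLP) algorithm
\begin{equation}\label{DLP}
\mu_{k+1}=\Ad^*_{f_{kk+1}}\mu_k ,
\end{equation}
where $f_{kk+1}\in G$ is found from the discrete Euler-Poincar\'{e} (DEP)
equations, a nonlinear system in $\dim G$ unknowns. The earlier algorithms of
Ge and Marsden \cite{GM} and of Moser and Veselov \cite{MoV} are implicit as
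well. In \cite{MPS} these schemes are weighed against splitting methods,
which are explicit but require a Hamiltonian of a special form. The same
alternative is met in canonical coordinates. Symplectic Runge-Kutta methods
are known to be implicit, but this concerns one family of formulas, and the
existence of explicit symplectic methods for general Hamiltonians has been a
standing question; see \cite{MWJ} for its history.

We shall not restrict the formula. An integrator may evaluate finitely many
derivatives of $H$ at finitely many adaptively chosen points, called
\emph{samples}. It may apply any smooth operations to these data, to the
state, and to the time step $h$, and it may solve finitely many nondegenerate
systems of equations. Its \emph{width} is the largest number of unknowns in
one system, so that explicit methods have width zero. It is called
\emph{local} if its samples tend to the current state as $h\to0$, as the
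stages of a Runge-Kutta method do. The integrator is required to work for an
open set of Hamiltonians, however small. Precise definitions are given in
Section \ref{sec_alg}. Our results are the following.

\begin{itemize}
\item[(1)] An integrator which preserves a Poisson structure of rank $2n$ has
width at least $n$, and near a regular point this is attained with any order
of accuracy (Theorem \ref{width_thm}). Thus no integrator in this sense is
both explicit and symplectic, and on a nonabelian $\fg$ none is both explicit
and Lie-Poisson. Nor can a succession of small systems replace a large one.

\smallskip
\item[(2)] For local integrators the bound persists if the preserved
structure is allowed to depend on $h$ and, locally, on $H$ (Theorem
\ref{mod_thm}).

\smallskip
\item[(3)] Let $\alpha(\fg)$ be the largest dimension of an abelian
subalgebra of $\fg$. Among local Lie-Poisson integrators which evaluate only
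$dH$ and are defined near the origin of $\fg^*$, the least width is exactly
\[
\dim\fg-\alpha(\fg).
\]
It is attained on all of $\fg^*$ by a DEP/DLP algorithm (Theorem
\ref{LP_thm}).

\smallskip
\item[(4)] If an explicit local integrator with $s$ samples is symplectic up
to $O(h^q)$, then $q\le C^s$, where $C$ depends only on the order of the
derivatives used. Newton's iteration achieves $q=2^{s+1}-1$ (Theorem
\ref{log_thm}).
\end{itemize}

The first three statements come from one inequality, proved in Section
\ref{sec_rank} for a fixed time step. Regard a sample $Z$ as a function of
the initial state. If the output of a Poisson algorithm of width $r$ really
depends on $H$ near $Z$, then, at generic points,
\begin{equation}\label{rank_intro}
\operatorname{rank}\bigl(\{Z^b,Z^c\}\bigr)\le 2r .
\end{equation}
For $r=0$ this says that an explicit Poisson algorithm can make use of an
arbitrary function only at Poisson commuting arguments. This is what
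splitting methods do, and in Section \ref{sec_split} we deduce that the usual
sufficient condition for Lie-Poisson splitting is necessary for explicit
integration. The limits of our hypotheses are discussed there, and earlier
work in Section \ref{sec_other}.

\section{The width of an algorithm}\label{sec_alg}

Since our arguments are local, we take the phase space to be an open set
$U\subset\R^N$ with a Poisson bracket. We write $X_K=\{\cdot,K\}$, so that
$[X_K,X_L]=-X_{\{K,L\}}$. A \emph{Poisson map} will be a local diffeomorphism
which preserves brackets. A point is \emph{regular} if the rank of the
structure is constant near it. Regular points form a dense open set, and each
of them lies in a Darboux chart (see \cite{MR}).

The inputs of an algorithm are a point $x\in U$ and a function
$H\in C^\infty(\R^e)$; except in Theorem \ref{width_thm} and Section
\ref{sec_split}, the applications have $e=N$. The space $C^\infty(\R^e)$
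carries the topology of locally uniform convergence of all derivatives. An
{\bf algorithm} starts with $x$ in its memory and executes a fixed finite
list of instructions of the following kinds.

\begin{itemize}
\item[(C)] \emph{Computation.} Apply a fixed smooth map, defined on an open
set, to the stored numbers, and store the result.

\smallskip
\item[(S)] \emph{Sampling.} For a stored point $Z\in\R^e$, called a
{\bf sample}, store the derivatives $\partial^\beta H(Z)$ with
$|\beta|\le k$.

\smallskip
\item[(I)] \emph{Implicit step.} Introduce unknowns $u\in\R^{r'}$, and
compute a residual in $\R^{r'}$ from $u$ and the stored numbers by finitely
many instructions (C) and (S). Take for $u$ a zero of the residual at which
its derivative in $u$ is invertible. The numbers stored during this step,
samples included, are evaluated at this zero.
\end{itemize}

The output $\varphi(H,x)\in\R^N$ is a list of stored numbers. We denote the
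samples, in the order of their instructions, by $Z_1,\dots,Z_s$. The
{\bf width} $r$ is the largest $r'$ which occurs, and the algorithm is
{\bf explicit}, with $r=0$, if it has no implicit step. It \emph{runs} on an
open set $\cW$ of pairs $(H,x)$ if all instructions can be executed there and
the zeros in (I) are chosen continuously.

Inverting a matrix, evaluating a group exponential, and passing to Darboux
coordinates are all instructions of type (C). So is the solution of any
nondegenerate system in which $H$ is not evaluated at an unknown point; thus
Rosenbrock and exponential methods count as explicit. Nested implicit steps
may be merged into one, with all their unknowns counted.

An {\bf integrator} is an algorithm with the time step $h$ as a further
numerical input, which runs on an open set of triples $(h,H,x)$ meeting
$\{h=0\}$, and which satisfies there
\begin{equation}\label{consistent}
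\varphi(h,H,x)=x+hX_H(x)+O(h^2).
\end{equation}
It is a \emph{Poisson integrator} if $\varphi(h,H,\cdot)$ is a Poisson map
for $h>0$, wherever it is defined. It is {\bf local} if $Z_i(0,H,x)=x$ for
all $i$.

We shall differentiate an algorithm with respect to $H$. Call a function on
an open subset of $\cW$ \emph{admissible} if locally it is a smooth function
of the stored numbers and of finitely many derivatives of $H$ at the samples.
Admissible functions are continuous. For $F\in C^\infty(\R^e)$, set
\[
\delta_FA(H,x)=\left.\frac{d}{d\epsilon}\right|_{\epsilon=0}A(H+\epsilon F,x).
\]
If $a(\xi)=\sum a_\beta\xi^\beta$ is a polynomial, then $a(\partial)F(Z)$
stands for $\sum a_\beta\,(\partial^\beta F)(Z)$.

\begin{lemma}\label{calculus}
An admissible function $A$ is smooth in $x$ and along finite dimensional
affine families of functions $H$, jointly. Its derivatives in $x$ (and in
$h$) are admissible, and locally
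\begin{equation}\label{variation}
\delta_FA=\sum_{i=1}^s a_i(\partial)F(Z_i),
\end{equation}
where the $a_i$ are polynomials with admissible coefficients.
\end{lemma}

\begin{proof}
By the chain rule and the formula
\[
\delta_F\bigl(\partial^\beta H(Z)\bigr)
=\partial^\beta F(Z)+D\partial^\beta H(Z)\cdot\delta_FZ,
\]
it suffices to treat the stored numbers, which we do by induction on the
instructions. The same two rules dispose of (C) and (S). In an implicit step,
the continuously chosen zero agrees locally with the one given by the
implicit function theorem. Its derivatives are obtained from those of the
residual at fixed $u$ by multiplying with minus the inverse of the Jacobian
in $u$, and this inverse is admissible.
\end{proof}

For a stored number, the terms of (\ref{variation}) have a separate meaning.
Let the $i$th sampling instruction read its own copy $H_i$ of the function,
and let $\delta^i_F$ denote the variation in $H_i$ alone. At
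$H_1=\dots=H_s=H$ we have $\delta_F=\sum_i\delta_F^i$, and the proof above
gives $\delta^i_FA=a_i(\partial)F(Z_i)$ with $\deg a_i\le k$. These $a_i$ are
defined on all of $\cW$, even where samples coincide.

\section{The rank inequality}\label{sec_rank}

In this section an algorithm of width $r$ runs on $\cW$, and for each $H$ its
output $\varphi(H,\cdot)$ is a Poisson map into a Poisson manifold which does
not depend on $H$. There is no time step. To a map $Z$ from $U$ to $\R^e$ we
associate the skew form
\[
B_Z(\xi,\eta)=\{\xi\cdot Z,\eta\cdot Z\},\qquad \xi,\eta\in\R^e,
\]
whose rank at a point we call the \emph{Poisson rank} of $Z$. For a sample,
the bracket is taken in $x$ with $H$ fixed. We also define
\[
Y_F=(D_x\varphi)^{-1}\delta_F\varphi .
\]
This is a Poisson vector field, since it is the velocity at $\epsilon=0$ of
the local Poisson automorphisms
$\varphi(H,\cdot)^{-1}\circ\varphi(H+\epsilon F,\cdot)$.

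Call $(H,x)\in\cW$ \emph{generic} if $x$ is regular and $(H,x)$ is on the
boundary of none of the closed sets $\{Z_i=Z_j\}$. Generic points form a
dense open subset of $\cW$. Fix a generic point and a sample $Z$ with
$B_Z\ne0$ there. We may choose a neighborhood $\cV$ of the point and a ball
$D\subset\R^e$ such that, throughout $\cV$, the sample $Z$ lies in $D$ and
every other sample either equals $Z$ or lies outside $\overline D$. We shrink
$\cV$ as needed, and until Theorem \ref{rank_thm} the functions $F$ and $F'$
belong to $C^\infty_c(D)$.

An expression $a(\partial)F(Z)$ with admissible coefficients determines the
polynomial $a(\xi)$, which we call its \emph{symbol}. Likewise, an expression
which is bilinear in the derivatives of $F$ and $F'$ at $Z$ has a symbol
$a(\xi,\eta)$, where $\xi$ corresponds to $F$ and $\eta$ to $F'$. By the
degree of a symbol we mean its largest degree on $\cV$, and $a_m$ denotes the
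homogeneous part of degree $m$.

Let $\zeta(\xi)$ be the symbol of $\delta_FZ$. The width enters only through
the following observation.

\begin{lemma}\label{mobility}
Consider the first sampling instruction whose sample is $Z$. If it is not
part of an implicit step, then $\delta_FZ=0$. Otherwise
\begin{equation}\label{factor}
\delta_FZ=A\,\delta_Fu,
\end{equation}
where $u$ is the vector of unknowns of that step and
$A=\partial Z/\partial u$. Hence, at each point of $\cV$, the coefficients of
$\zeta$ lie in a subspace of $\R^e$ of dimension at most $r$.
\end{lemma}

\begin{proof}
All earlier samples lie outside the support of $F$. The numbers stored before
the instruction, or before the implicit step which contains it, therefore
have zero variation. Within that step, $Z$ is computed from these numbers,
from $u$, and from values of $H$ and its derivatives outside the support of
$F$. This gives (\ref{factor}). Each coefficient of $\zeta$ equals
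$\delta_FZ$ for a suitable $F$, and so lies in the range of $A$.
\end{proof}

We now work in a Darboux chart, and for the rest of this section $d$ denotes
the exterior derivative along the symplectic leaves. Put
$\lambda(\xi)=d(\xi\cdot Z)$. If $a(\partial)F(Z)$ is a function or a
leafwise form, then its exterior derivative has the symbol
\begin{equation}\label{d_rule}
da(\xi)+\lambda(\xi)\wedge a(\xi).
\end{equation}
The same holds for bilinear expressions, with $\lambda(\xi+\eta)$ in place of
$\lambda(\xi)$. Since $B_Z\neq0$, the linear map $\xi\mapsto\lambda(\xi)$ has
rank at least two. We may thus assume that two of its components, $\lambda_1$
and $\lambda_2$, are independent linear forms in $\xi$ throughout $\cV$.

\begin{lemma}\label{local_ham}
{\rm(a)} If a linear or bilinear expression is constant on the leaves for all
$F$ and $F'$, then it vanishes.

{\rm(b)} There is an expression $K_F=\kappa(\partial)F(Z)$ with admissible
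coefficients such that $Y_F=X_{K_F}$. If the symbol of $Y_F$ has degree at
most $m$, then $\kappa$ has degree at most $m-1$.
\end{lemma}

\begin{proof}
(a) If the symbol $a$ is nonzero and of degree $m$, the part of degree $m+1$
of (\ref{d_rule}) reads $\lambda a_m=0$. As $\lambda$ is a nonzero polynomial
at each point, $a_m=0$, a contradiction.

(b) A Poisson vector field takes Casimir functions to Casimir functions. By
(a), $Y_F$ annihilates the Casimir coordinates of the chart, so it is tangent
to the leaves. Contracting it with the leafwise symplectic form gives a
closed leafwise $1$-form, with a symbol $a$ of degree at most $m$. By
(\ref{d_rule}), $\lambda\wedge a_m=0$; in components,
\[
\lambda_1a_{m,j}=\lambda_ja_{m,1}\quad\text{for all }j.
\]
Taking $j=2$, we see that $\lambda_1$ divides $a_{m,1}$. The quotient $c$ is
homogeneous of degree $m-1$, and is zero if $m=0$. Its coefficients are
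admissible, because we may assume that one coefficient of $\lambda_1$
vanishes nowhere on $\cV$. It follows that $a_m=c\lambda$. Subtracting
$d\bigl(c(\partial)F(Z)\bigr)$ from our form leaves a closed form with a
symbol of lower degree, and we conclude by induction.
\end{proof}

\begin{prop}\label{identity_prop}
Suppose that $\kappa$ has degree at most $m$, and put $\sigma=\kappa_m$. Then
\begin{equation}\label{identity}
\sigma(\xi)\sigma(\eta)\,B_Z(\xi,\eta)
=\sigma(\xi)\;\xi\cdot\zeta_{m+1}(\eta)-\sigma(\eta)\;\eta\cdot\zeta_{m+1}(\xi).
\end{equation}
\end{prop}

\begin{proof}
Varying the relation $\delta_{F'}\varphi=D\varphi\,Y_{F'}$ in the direction
$F$, we find
\[
\delta_F\delta_{F'}\varphi=D^2\varphi(Y_F,Y_{F'})
+D\varphi\,\bigl(DY_F\,Y_{F'}+\delta_FY_{F'}\bigr).
\]
The left side is symmetric in $F$ and $F'$, so that
$\delta_FY_{F'}-\delta_{F'}Y_F=[Y_F,Y_{F'}]$. Consequently the left side of
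\begin{equation}\label{flat}
\delta_FK_{F'}-\delta_{F'}K_F+\{K_F,K_{F'}\}=0
\end{equation}
is constant on the leaves, and Lemma \ref{local_ham}(a) shows that
(\ref{flat}) holds.

We extract from the symbol of (\ref{flat}) the part of degree $m+1$ in each
of $\xi$ and $\eta$. We have
\[
\delta_FK_{F'}=\sum_{|\beta|\le m}(\delta_F\kappa_\beta)\,\partial^\beta F'(Z)
+\sum_{|\beta|\le m}\kappa_\beta\,D\partial^\beta F'(Z)\cdot\delta_FZ .
\]
The first sum has degree at most $m$ in $\eta$ and contributes nothing. The
second has the symbol $\kappa(\eta)\,\eta\cdot\zeta(\xi)$ and contributes
$\sigma(\eta)\,\eta\cdot\zeta_{m+1}(\xi)$. The term $\delta_{F'}K_F$ is
treated in the same way. By (\ref{d_rule}), the bracket contributes
$\sigma(\xi)\sigma(\eta)B_Z(\xi,\eta)$.
\end{proof}

We can now give the precise form of (\ref{rank_intro}). It holds at every
point of $\cW$.

\begin{thm}\label{rank_thm}
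Let an algorithm of width $r$ run on $\cW$ and produce Poisson maps. Let
$(H,x)\in\cW$ and $F\in C^\infty(\R^e)$, and suppose that every sample which
lies in the support of $F$ has Poisson rank greater than $2r$ at $(H,x)$.
Then $\delta_F\varphi(H,x)=0$.
\end{thm}

\begin{proof}
For fixed $F$ the hypothesis is an open condition on $(H,x)$ and the
conclusion is a closed one, so we may assume that $(H,x)$ is generic. By
(\ref{variation}), only the germs of $F$ at the samples matter. Using cutoff
functions, we may therefore assume that $F\in C_c^\infty(D)$, where $D$ is a
ball as above about a sample $Z$ whose Poisson rank exceeds $2r$ throughout
$\cV$. It suffices to show that $\kappa=0$.

If not, let $m$ be the degree of $\kappa$, and go to a point of $\cV$ where
$\sigma=\kappa_m$ is a nonzero polynomial. Choose a basis $\xi_1,\dots,\xi_e$
of $\R^e$ outside the zero set of $\sigma$, and set
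\[
M_{ij}=\xi_i\cdot\zeta_{m+1}(\xi_j)/\sigma(\xi_j).
\]
By Lemma \ref{mobility} the matrix $M$ has rank at most $r$, while
(\ref{identity}) says that $B_Z(\xi_i,\xi_j)=M_{ij}-M_{ji}$. Hence $B_Z$ has
rank at most $2r$, a contradiction.
\end{proof}

\section{The width of a Poisson integrator}

\subsection{The sharp bound}

With a view to Section \ref{sec_split}, we allow the free function to enter
the Hamiltonian through a fixed smooth map $\pi:U\to\R^e$. Given also a fixed
$H_*\in C^\infty(U)$, an \emph{integrator for the family} $H_*+H\circ\pi$ is
defined as before, with $X_{H_*+H\circ\pi}$ on the right side of
(\ref{consistent}). General Hamiltonians correspond to $\pi(x)=x$ and
$H_*=0$.

\begin{thm}\label{width_thm}
If a Poisson integrator of width $r$ for the family $H_*+H\circ\pi$ runs near
$(0,H_0,x_0)$, then the Poisson rank of $\pi$ at $x_0$ is at most $2r$.

In particular, if the Poisson structure has rank $2n$ at $x_0$, then every
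Poisson integrator for general Hamiltonians which runs near $(0,H_0,x_0)$ has
width at least $n$. If $x_0$ is regular, there are such integrators of width
$n$ and of any order of accuracy.
\end{thm}

\begin{proof}
Suppose that the Poisson rank of $\pi$ exceeds $2r$ at $x_0$, and hence near
$x_0$. Choose $x_1$ near $x_0$ on the boundary of none of the closed sets
$\{x: Z_i(0,H_0,x)=\pi(x)\}$. For each $i$, either
$Z_i(0,H_0,x_1)\ne\pi(x_1)$, or $Z_i(0,H_0,\cdot)$ agrees with $\pi$ near
$x_1$ and so has Poisson rank greater than $2r$.

As $B_\pi(x_1)\neq0$, there is a function $F$ with $X_{F\circ\pi}(x_1)\ne0$
whose support contains none of the samples of the first kind. By continuity,
the hypothesis of Theorem \ref{rank_thm} holds at $(H_0+\epsilon F,x_1)$ for
all small $\epsilon$ and all small $h>0$. Thus
$\varphi(h,H_0+\epsilon F,x_1)$ does not depend on $\epsilon$. Its derivative
in $h$ at zero is $X_{H_*+H_0\circ\pi}(x_1)+\epsilon X_{F\circ\pi}(x_1)$,
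which is a contradiction.

Near a regular point take Darboux coordinates $(q,p,c)$, where $q,p\in\R^n$
and $c$ denotes the Casimirs. The symplectic Euler method
\[
P=p-hH_q(q,P,c),\qquad Q=q+hH_p(q,P,c),\qquad C=c
\]
is a Poisson integrator with the $n$ unknowns $P$, and its inverse is
computed with the $n$ unknowns $q$. The composition
$\varphi_{h/2}\circ\varphi_{-h/2}^{-1}$ is symmetric, and from a symmetric
method one obtains every even order by composing steps of suitable lengths
\cite{Y,HLW}. Composition does not increase the width.
\end{proof}

\begin{cor}\label{no_explicit}
There is no explicit symplectic integrator for general Hamiltonians on any
open subset of $\R^{2n}$. There is an explicit Lie-Poisson integrator for
general Hamiltonians on an open subset of $\fg^*$ if and only if $\fg$ is
abelian.
\end{cor}

\begin{rem}
Nothing is gained by asking for the Poisson property only when $H$ is a
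polynomial, since polynomials are dense and preservation of the bracket is a
closed condition. The proof also applies, unchanged, if the instructions are
smooth in a fractional power $h^{1/m}$.
\end{rem}

\subsection{Modified Poisson structures}

For the long time behavior of a method it is often enough that some nearby
structure be preserved. The trapezoidal rule, for instance, is conjugate to
the midpoint rule by half an Euler step, and so preserves a symplectic form
which depends on $h$ and on the derivatives of $H$. We show that this freedom
does not lower the width. The modified structure need not be computable by an
algorithm.

\begin{thm}\label{mod_thm}
Let a local integrator of width $r$ run near $(0,H_0,x_0)$, where
$X_{H_0}(x_0)\neq0$. Suppose that, for all small $h>0$ and all $H$ in a
neighborhood of $H_0$, the map $\varphi(h,H,\cdot)$ preserves a Poisson
tensor $\Pi_{h,H}$ which has rank at least $2n$ on a fixed neighborhood of
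$x_0$. Suppose also that $\Pi_{h,H}(x)$ depends on $H$ only through its
restriction to the ball of radius $\rho(h)$ about $x$, where $\rho(h)\to0$ as
$h\to0$. Then $r\ge n$.
\end{thm}

\begin{proof}
We restrict to a neighborhood of $(0,H_0,x_0)$ on which $D_x\varphi$ and all
$D_xZ_i$ are invertible and the remainder in (\ref{consistent}) is uniform.
Let $\gamma$ be the orbit of $X_{H_0}$ with $\gamma(0)=x_0$. Choose $T>0$ so
small that $\gamma$ is injective on $[0,2T]$ and remains in this
neighborhood. Let $\chi\ge0$ be a bump function with $\chi(\gamma(T/2))>0$
whose support contains neither $\gamma(0)$ nor $\gamma(T)$.

For a large integer $M$, take $M$ steps of length $h=T/M$ with the
Hamiltonian $H=H_0+\chi W$. This is an algorithm $\Phi_M$ of width $r$ with
the inputs $(W,x)$. By the usual convergence estimate for one-step methods,
it runs on a neighborhood of $(0,x_0)$ which does not depend on $M$, and it
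converges there, uniformly, to the time $T$ flow of $H$. If this neighborhood
is small and $M$ is large, then $x$ and $\Phi_M(W,x)$ are both at a distance
greater than $\rho(h)$ from the support of $\chi$. At such points
$\Pi_{h,H}=\Pi_{h,H_0}$. Hence $\Phi_M(W,\cdot)$ is a Poisson map for the
structure $\Pi_{h,H_0}$, which does not depend on $W$.

Each sample of $\Phi_M$ is a local diffeomorphism in $x$, so its Poisson rank
is at least $2n$. If $r<n$, Theorem \ref{rank_thm} shows that every variation
of $\Phi_M$ in $W$ vanishes. Take $W=\epsilon\,(H_0-H_0(x_0))$ and let
$M\to\infty$. We conclude that the time $T$ flow of $H$ carries $x_0$ to
$\gamma(T)$ for all small $\epsilon>0$. But $X_H=(1+\epsilon\chi)X_{H_0}$
along $\gamma$, so this flow carries $x_0$ to $\gamma(T')$ with $T<T'<2T$.
This is a contradiction.
\end{proof}

\section{The optimal discrete Lie-Poisson algorithm}

Darboux coordinates do not exist near the origin of $\fg^*$, whereas the DEP
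algorithm is defined there. In this section we find the exact price of
including the origin. We use the bracket
$\{F,K\}(\mu)=\langle\mu,[dF,dK]\rangle$ and the right invariant conventions
of \cite{MPS}, in which $\Ad^*_g$ is the transpose of $\Ad_g$. A
{\bf gradient integrator} is one whose sampling instructions store only
$dH(Z)$.

\subsection{The algorithm}

Let $\fa\subset\fg$ be an abelian subalgebra, and let $\fs$ be any
complementary subspace. Writing $v=v_\fs+v_\fa$, we replace the exponential
chart of $G$ by
\[
\tau(v)=\exp(v_\fs)\exp(v_\fa).
\]
Its left and right trivialized derivatives are
$L(v)=\tau(v)^{-1}D\tau(v)$ and $R(v)=\Ad_{\tau(v)}L(v)$. Since $\fa$ is
abelian,
\begin{equation}\label{LR}
L(v)w=w\ \text{ for } w\in\fa,\qquad R(v)\text{ depends only on }v_\fs .
\end{equation}
Given $\mu_k\in\fg^*$, we determine $Z$, $v$, and $\mu_{k+1}$ from
\begin{equation}\label{scheme}
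Z=L(v)^*\mu_k,\qquad v=h\,dH(Z),\qquad
\mu_{k+1}=\Ad^*_{\tau(v)^{-1}}\mu_k .
\end{equation}
The last equation is (\ref{DLP}) with $f_{kk+1}=\tau(v)^{-1}$.

\begin{prop}\label{scheme_prop}
The equations (\ref{scheme}) define a local gradient Lie-Poisson integrator
of width $\dim\fg-\dim\fa$, which runs near $(0,H,\mu)$ for every $H$ and
every $\mu$. Its reconstruction $g_{k+1}=\tau(v)g_k$ is a symplectic-momentum
algorithm on $T^*G$. Every order of accuracy can be reached with the same
width.
\end{prop}

\begin{proof}
By (\ref{LR}), the restriction of the first equation to $\fa$ is
$Z|_\fa=\mu_k|_\fa$, so the only unknown is $u=Z|_\fs$. At $h=0$ the residual
is $u-\mu_k|_\fs$, which has a nondegenerate zero, with $Z=\mu_k$. Clearly
$\mu_{k+1}=\mu_k-h\ad^*_{dH(\mu_k)}\mu_k+O(h^2)$.

In the right trivialization, the canonical $1$-form of $T^*G$ is
$\langle\mu,dg\,g^{-1}\rangle$. We have $Z=R(v)^*\mu_{k+1}$ and
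$dg_{k+1}g_{k+1}^{-1}=R(v)\,dv+\Ad_{\tau(v)}(dg_kg_k^{-1})$. Hence
\begin{equation}\label{exact}
\langle\mu_{k+1},dg_{k+1}g_{k+1}^{-1}\rangle-\langle\mu_k,dg_kg_k^{-1}\rangle
=\langle Z,dv\rangle=d\bigl(\langle Z,v\rangle-hH(Z)\bigr).
\end{equation}
The reconstructed map is therefore symplectic. It conserves
$\Ad^*_{g_k}\mu_k$ and commutes with right translations, so it induces a
Poisson map of $\fg^*$.

The inverse map is computed from $Z=R(v)^*\mu_{k+1}$ and $v=h\,dH(Z)$, and by
(\ref{LR}) the only unknown is now $v_\fs$. Higher orders follow by
composition, as in Theorem \ref{width_thm}.
\end{proof}

If $H$ is the Legendre transform of a reduced Lagrangian $l$, the function on
the right of (\ref{exact}) equals $h\,l(v/h)$. Thus (\ref{scheme}) is the
DEP/DLP algorithm of the reduced discrete Lagrangian
$\ell(f)=h\,l\bigl(\tau^{-1}(f^{-1})/h\bigr)$. For $\fa=0$ it is, up to
conventions of sign and scale, the algorithm obtained in \cite{MPS} from the
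exponential chart.

\subsection{Optimality}

We now prove the converse: any saving of unknowns comes from an abelian
subalgebra.

\begin{thm}\label{LP_thm}
Let $\fg$ be a finite dimensional real Lie algebra and let
$H_0\in C^\infty(\fg^*)$. The least width of a local gradient Lie-Poisson
integrator which runs near $(h,H,\mu)=(0,H_0,0)$ is $\dim\fg-\alpha(\fg)$.
\end{thm}

\begin{proof}
By Proposition \ref{scheme_prop} it suffices, given such an integrator of
width $r$, to find an abelian subalgebra of codimension at most $r$. We may
assume that $\fg$ is not abelian. Fix a noncentral $\nu\in\fg$, regarded as a
linear function on $\fg^*$, and a closed ball $\Sigma\subset\fg^*$ on which
the linear vector field $X_\nu$ has no zero. By (\ref{consistent}),
$Y_\nu=hX_\nu+O(h^2)$, and this may be differentiated in $x$. Fix $h>0$ so
small that, at $(H_0,0)$, all $D_xZ_i$ are invertible and
\begin{equation}\label{nonzero}
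D_xY_\nu\cdot\mu\ne0\quad\text{for all }\mu\in\Sigma .
\end{equation}
We work on a neighborhood of $(H_0,0)$ on which the $D_xZ_i$ remain
invertible. At its generic points, $B_{Z_i}\ne0$ for all $i$.

Let $I$ be a nonempty subset of $\{1,\dots,s\}$, and let $Z_I$ be the sample
with the least index in $I$. If this sample is taken in an implicit step,
with the unknowns $u$, define matrices $A_I$ and $b_I$ by
\[
A_I=\partial Z_I/\partial u,\qquad b_I=\sum_{i\in I}b_i,
\quad\text{where }\ \delta^i_Fu=b_i\,dF(Z_i).
\]
Otherwise put $A_I=0$ and $b_I=0$. Adding zero components to $u$ if
necessary, we obtain a linear map
\[
T_I:\fg\to\R^r\oplus\R^r,\qquad T_I\xi=(A_I^T\xi,\,b_I\xi).
\]
It is admissible on the whole neighborhood, and in particular smooth in $x$
at the origin. Let $\omega$ be the standard symplectic form of
$\R^r\oplus\R^r$.

At a generic point the indices fall into classes $I$ of coinciding samples.
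For a gradient integrator the symbol of $Y_F$ at $Z_I$ is homogeneous of
degree one. By Lemma \ref{local_ham}, the corresponding $\kappa$ is a scalar
$\kappa_I$, and this symbol is $\kappa_IX_{\langle Z_I,\xi\rangle}$. Summing
over the classes, we get
\begin{equation}\label{sum}
Y_\nu=\sum_I\kappa_I\,X_{\langle Z_I,\nu\rangle}.
\end{equation}
Moreover $\zeta(\xi)=A_Ib_I\xi$ by (\ref{factor}), so that (\ref{identity})
with $m=0$ becomes
\begin{equation}\label{pullback}
B_{Z_I}=\kappa_I^{-1}\,T_I^*\omega\qquad\text{whenever }\kappa_I\neq0 .
\end{equation}

Now fix $\mu\in\Sigma$, and consider the points $(H_0,t\mu)$ with $t>0$
small. By (\ref{nonzero}) there is a $c>0$ such that $|Y_\nu|>ct$ at these
points, whether or not $Y_\nu$ vanishes at the origin. Since the Poisson
tensor vanishes at the origin, we also have
$|X_{\langle Z_i,\nu\rangle}|<Ct$ for all $i$. For each $t$, both
inequalities persist at nearby generic points, where (\ref{sum}) then
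provides a class with $|\kappa_I|\ge c/(Cs)$. Let these generic points tend
to $(H_0,t\mu)$, and pass to a subsequence in (\ref{pullback}). We obtain a
set $I$ and a number $\theta_t$ with
\begin{equation}\label{ray}
B_{Z_I}(t\mu)=\theta_t\,T_I(t\mu)^*\omega,\qquad |\theta_t|\le Cs/c,
\end{equation}
where from now on $H=H_0$. The same set $I$ occurs for a sequence $t\to0$.
With $P_I=D_xZ_I(0)^T$, which is an invertible map of $\fg$, we have
\[
t^{-1}B_{Z_I}(t\mu)\longrightarrow\beta,\qquad
\beta(\xi,\eta)=\langle\mu,[P_I\xi,P_I\eta]\rangle .
\]

We claim that $\beta$ vanishes on a subspace $\fa_I\subset\fg$ of codimension
at most $r$ which depends only on $I$. Put $\Omega_I=T_I(0)^*\omega$. If
$\Omega_I\ne0$, then (\ref{ray}) shows that $\beta$ is a multiple of
$\Omega_I$. This form has rank at most $2r$, and we take for $\fa_I$ one of
its maximal isotropic subspaces. If $\Omega_I=0$, then the range of $T_I(0)$
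is isotropic, so $\fa_I=\ker T_I(0)$ has codimension at most $r$. On this
subspace $T_I(t\mu)=O(t)$, so the right side of (\ref{ray}) is $O(t^2)$, and
again $\beta$ vanishes.

We have shown that each $\mu\in\Sigma$ annihilates $[P_I\fa_I,P_I\fa_I]$ for
some $I$. A ball is not contained in a finite union of proper subspaces.
Hence $[P_I\fa_I,P_I\fa_I]=0$ for some $I$, and $P_I\fa_I$ is the required
subalgebra.
\end{proof}

If $G$ is compact, then $\alpha(\fg)$ is the rank of $G$, and the least width
is the dimension of a generic coadjoint orbit. This is twice the value which
suffices near a regular point. On $\mathfrak{so}(m)^*$, the phase space of
the generalized rigid body, the two values are $2\lfloor(m-1)^2/4\rfloor$ and
$\lfloor(m-1)^2/4\rfloor$, while the exponential chart leads to $m(m-1)/2$
unknowns. For $\mathfrak{gl}(m,\R)$ one has $\alpha=\lfloor m^2/4\rfloor+1$
by Schur's theorem \cite{J}, so that about a quarter of the unknowns can be
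saved.

\begin{rem}
We do not know whether higher derivatives of $H$, or samples far from the
current state, can lower the width at the origin. By Theorem
\ref{width_thm}, they cannot lower it below half the dimension of a generic
orbit.
\end{rem}

\section{Explicit algorithms which are nearly symplectic}

In practice an implicit step is replaced by finitely many iterations, and the
result is explicit but only approximately symplectic. We now bound the
quality of any such approximation. Let $U\subset\R^{2n}$ carry the canonical
form $\omega=\frac12\omega_{cc'}dx^c\wedge dx^{c'}$. Given an open set $\cV$
of pairs $(H,x)$ and a real number $t$, we say that an admissible function is
$O(h^t)$ if its Taylor coefficients in $h$ of order less than $t$ vanish on
$\cV$. This property is preserved by $\delta_F$ and by differentiation in
$x$.

\begin{thm}\label{log_thm}
Let an explicit local integrator take $s$ samples, with derivatives of order
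at most $k$. If $\varphi^*\omega-\omega=O(h^q)$ on a nonempty open set $\cV$,
for a positive integer $q$, then
\[
q\le\bigl(2^{k+2}(k+3)\bigr)^s .
\]
For $k\geq2$ there is such an integrator with $q=2^{s+1}-1$.
\end{thm}

The difficulty is that different samples may be very close to each other. We
first treat the case in which their distances are under control.

\begin{lemma}\label{separated}
Let $\varphi$ be an explicit local integrator with derivatives of order at
most $k$, and let $E=\varphi^*\omega-\omega$ be $O(h^V)$ on $\cV$, where
$V>0$. Suppose that for $i\neq j$ the difference $Z_i-Z_j$ vanishes at $h=0$
to the exact finite order $v_{ij}$ throughout $\cV$, and that
$\sum_{i\ne j}v_{ij}\le S$ for each fixed $j$. Then
$V\le2^{k+1}\bigl(1+(2k+5)S\bigr)$.
\end{lemma}

\begin{proof}
Put $p=k+2$ and $\Lambda=(2p+1)S$. We begin by separating the samples.
Suppose that $\sum_ia_i(\partial)F(Z_i)=O(h^t)$ for every $F$, where
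$\deg a_i\le p$. We claim that the coefficients of each $a_j$ are
$O(h^{t-\Lambda})$. Fix $(H,x)$ and $j$. For each $i\ne j$ choose a
coordinate $c_i$ in which $Z_j-Z_i$ has the exact order $v_{ij}$, and set
\[
P(z)=\prod_{i\neq j}
\left(1+\frac{z^{c_i}-Z_j^{c_i}}{Z_j^{c_i}-Z_i^{c_i}}\right)^{p+1}.
\]
For $|\beta|\le p$, let $F_h$ be the product of $P$ with the Taylor
polynomial of order $p$ of $(z-Z_j)^\beta/(\beta!\,P)$ at $Z_j$. Its $p$-jet
vanishes at $Z_i$ for $i\ne j$, and is that of $(z-Z_j)^\beta/\beta!$ at
$Z_j$. The coefficients of the two factors have poles in $h$ of orders at
most $(p+1)S$ and $pS$. Thus $h^\Lambda F_h$ is a linear combination of
finitely many fixed monomials, with coefficients smooth in $h$. Substituting
it for $F$ proves the claim. For a bilinear expression we make this
substitution in both arguments, and lose $2\Lambda$ orders.

The variations $\delta_FE$ and $\delta_F\delta_{F'}E$ are $O(h^V)$, and they
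contain derivatives of $F$ and $F'$ of order at most $p$. Fix $j$. By the
claim, the symbols of
\begin{align}
\delta^j_FE&=\omega_{cc'}\,d(\delta_F^j\varphi^c)\wedge d\varphi^{c'},
\label{E1}\\
\delta^j_F\delta^j_{F'}E&=
\omega_{cc'}\,d(\delta^j_F\varphi^c)\wedge d(\delta^j_{F'}\varphi^{c'})
+\omega_{cc'}\,d(\delta^j_F\delta^j_{F'}\varphi^c)\wedge d\varphi^{c'}
\label{E2}
\end{align}
are $O(h^{V-2\Lambda})$. Let $a(\xi)$ be the symbol of $\delta_F^j\varphi$,
and let $b(\xi,\eta)=b(\eta,\xi)$ be that of
$\delta^j_F\delta^j_{F'}\varphi$. The algorithm being explicit,
$\delta^j_FZ_j=0$. Therefore the coefficient of $\eta^\beta$ in $b$ is the
symbol of $\delta^j_Fa_\beta$.

We show, by descending induction on $m=k,\dots,-1$, that
\begin{equation}\label{descent}
a_\beta=O(h^{t_m})\ \text{ for }|\beta|>m,\qquad
\text{where }t_m=2^{m-k}V-\Lambda .
\end{equation}
For $m=k$ these coefficients are zero. Assume (\ref{descent}) for some
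$m\ge0$, write $t=t_m$, and let $\sigma$ be the part of $a$ of degree $m$.
For $|\beta|>m$ the variation $\delta_Fa_\beta$ is $O(h^t)$, and it has order
at most $k+1$ in $F$. By the claim and the symmetry of $b$, all terms of $b$
of degree greater than $m$ in either variable are $O(h^{t-\Lambda})$. Note
also that $t-\Lambda\le V-2\Lambda$. Using (\ref{d_rule}), we take the part
of degree $m+1$ of (\ref{E1}), and the part of degree $m+1$ in each variable
of (\ref{E2}). With $\lambda(\xi)=d(\xi\cdot Z_j)$, this gives
\[
\omega_{cc'}\sigma^c(\xi)\,\lambda(\xi)\wedge d\varphi^{c'}=O(h^{t-\Lambda}),
\qquad
\omega\bigl(\sigma(\xi),\sigma(\eta)\bigr)\,\lambda(\xi)\wedge\lambda(\eta)
=O(h^{t-\Lambda}).
\]
Suppose that, at some point of $\cV$, we had
$\sigma=h^\gamma\sigma_0+O(h^{\gamma+1})$ with $\sigma_0\ne0$ and
$2\gamma<t-\Lambda$. At $h=0$ we have $\lambda(\xi)=\xi$ and $d\varphi=dx$,
so it would follow that
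\[
\xi\wedge\omega(\sigma_0(\xi),\cdot)=0,\qquad
\omega\bigl(\sigma_0(\xi),\sigma_0(\eta)\bigr)\,\xi\wedge\eta=0 .
\]
Choose $\xi$ and $\eta$ outside the zero set of $\sigma_0$, with
$\{\xi\cdot x,\eta\cdot x\}\ne0$. By the first equation, $\sigma_0(\xi)$ and
$\sigma_0(\eta)$ are nonzero multiples of $X_{\xi\cdot x}$ and
$X_{\eta\cdot x}$, and this contradicts the second. Hence
$\sigma=O(h^{(t-\Lambda)/2})$. Since $(t_m-\Lambda)/2=t_{m-1}\le t_m$, the
induction is complete.

Summing over $j$, we find that $\delta_F\varphi=O(h^{t_{-1}})$ for all $F$.
But $\delta_F\varphi=hX_F+O(h^2)$. Therefore $t_{-1}\le1$, which is the
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log_thm}]
Let $v_{ij}$ be the smaller of $q$ and the order of vanishing of $Z_i-Z_j$ at
$h=0$. These positive integers are upper semicontinuous on $\cV$, so after
shrinking $\cV$ we may assume that they are constant. For each $t\le q$, the
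condition $v_{ij}\ge t$ defines an equivalence relation. For $i\ge2$, put
$w_i=\max_{j<i}v_{ij}$. We claim that, with $C=2^{k+1}(2k+5)$,
\begin{equation}\label{gap}
V\le C\Bigl(1+\sum_{w_i<V}w_i\Bigr)\qquad\text{for }V=1,\dots,q .
\end{equation}

We may assume that $V\ge2$. Delete each sampling instruction with $w_i\ge V$,
and use in its place the derivatives stored at the first sample $Z_j$ with
$v_{ij}\ge V$. By induction on the instructions, every stored number changes
by $O(h^V)$. The new algorithm is thus an explicit local integrator with
$E=O(h^V)$. Two surviving samples have $v_{ij}<V$, so their difference still
has the exact order $v_{ij}$.

Fix a survivor $j$ and an integer $t\ge1$. Consider the set formed by $j$ and
the survivors $i$ with $v_{ij}\ge t$. Every member of this set except the
first has $w_i\ge t$. So the number of survivors $i\ne j$ with $v_{ij}\ge t$
is at most the number of $i$ with $t\le w_i<V$. Summing over $t$, we see that
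Lemma \ref{separated} applies with $S=\sum_{w_i<V}w_i$. This proves
(\ref{gap}).

Arrange the $s$ numbers $w_2,\dots,w_s,q$ in increasing order, and let $S_i$
be the sum of the first $i$ of them. Taking for $V$ the $i$th number, we get
$S_i-S_{i-1}\le C(1+S_{i-1})$ from (\ref{gap}). Hence
$q\le1+S_s\le(C+1)^s$, and $C+1\le2^{k+2}(k+3)$.

For the last assertion, recall that the midpoint rule $x\mapsto2Z-x$, where
$Z=x+\frac h2X_H(Z)$, is symplectic. Apply Newton's iteration to this
equation, starting from $Z_1=x$. Each iteration takes one sample, with
derivatives of order at most two. The second derivative of the residual is
$O(h)$, so $|Z_{i+1}-Z|=O(|h|\,|Z_i-Z|^2)$, and therefore
$Z_i-Z=O(h^{2^i-1})$. The map $x\mapsto 2Z_{s+1}-x$ has the required
property.
\end{proof}

\section{A comparison with splitting methods}\label{sec_split}

Let $V_1,\dots,V_m$ be subspaces of $\fg$, and consider the Hamiltonians
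\begin{equation}\label{split}
H(\mu)=H_1(\mu|_{V_1})+\dots+H_m(\mu|_{V_m}),
\end{equation}
where the functions $H_i$ are arbitrary and each may be sampled. If $V_i$ is
abelian, then $\mu|_{V_i}$ is constant along the flow of the $i$th term, and
this flow is
\[
\mu\mapsto\Ad^*_{\exp(-h\,dH_i(\mu|_{V_i}))}\mu .
\]
When all the $V_i$ are abelian, the composition of these flows is the
explicit Lie-Poisson integrator of McLachlan \cite{Mc} and Reich \cite{R}.

Suppose instead that $[V_i,V_i]\neq0$ for some $i$. Then
$\pi(\mu)=\mu|_{V_i}$ has positive Poisson rank on a dense open subset of
$\fg^*$. If we freeze the functions $H_j$ with $j\ne i$, their evaluations
become instructions of type (C), and Theorem \ref{width_thm} shows that the
width is positive. We have obtained the following characterization.

\begin{cor}
The family (\ref{split}) has an explicit Lie-Poisson integrator on some open
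subset of $\fg^*$ if and only if every $V_i$ is an abelian subalgebra.
\end{cor}

Two limits of our results should be stated. First, they concern families
which contain an arbitrary function. They say nothing about a single
Hamiltonian, or about a finite dimensional family such as the quadratic
Hamiltonians of the rigid body. Polynomial Hamiltonians of a given degree do
admit explicit splittings \cite{MQ}.

Second, an integrator in our sense is one finite list of instructions, smooth
up to $h=0$. This leaves out procedures which first replace $H$ by an
approximation, on a mesh or by a polynomial, that is refined as $h\to0$.
Their samples are fixed nodes, of Poisson rank zero. Theorem \ref{rank_thm},
which holds for each $h$ separately, shows that an explicit method cannot do
without such degenerate samples. Suppose, for example, that the samples of an
algorithm on $\R^{2n}$ are equivariant under translations of phase space. For
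$H=0$ they then have the form $x+\text{const}$. If the algorithm runs near
$H=0$, is symplectic, and has width less than $n$, its output is therefore
independent of $H$ there, however its instructions depend on $h$.

\section{Addendum: relation to other works}\label{sec_other}

The closest earlier lower bounds concern particular classes of methods. By
the work of Lasagni, Sanz-Serna, and Suris (see \cite[Chapter VI]{HLW}), an
irreducible Runge-Kutta method is symplectic exactly when
$b_ib_j=b_ia_{ij}+b_ja_{ji}$. The case $i=j$ rules out explicit methods, and
a similar condition rules out explicit partitioned methods for general
Hamiltonians. Hairer, Murua, and Sanz-Serna \cite{HMS} showed that
multiderivative Runge-Kutta methods give no new symplectic schemes. The
identity (\ref{identity}) may be viewed as the form which the relation
$b_i^2=2b_ia_{ii}$ takes for an arbitrary algorithm. Two ingredients of its
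proof are classical. Equation (\ref{flat}) is the flatness relation for
families of Hamiltonian diffeomorphisms used by Banyaga \cite{B}, and Lemma
\ref{local_ham} is a variant of the algebraic Poincar\'{e} lemma of the
formal calculus of variations \cite[Chapter 5]{O}.

Pihajoki \cite{P} and Tao \cite{T} constructed explicit methods which are
symplectic on a doubled phase space, with coordinates $(q,p,q',p')$. They
sample $H$ at $(q,p')$ and at $(q',p)$, which are Poisson commuting
arguments, in agreement with Theorem \ref{rank_thm}. Jayawardana and Ohsawa
\cite{JO} return to the original phase space by an implicit projection, and
obtain a symplectic method. Mei, Wu, and Jiang \cite{MWJ} announce explicit
symplectic integrators for general Hamiltonians, based on explicit
projections. By Corollary \ref{no_explicit}, however, no fixed scheme which
doubles the variables, takes finitely many explicit steps, and projects back
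by a smooth explicit formula can define a symplectic map of the original
phase space for every $H$.

Methods which are symplectic up to a high order in $h$ were studied by Aubry
and Chartier \cite{AC} within the Runge-Kutta class; see also \cite{GBK} for
the symplectic error of implicit schemes as they are implemented. The upper
bound in Theorem \ref{log_thm} is only the quadratic convergence of Newton's
method, and the lower bound is the new part. Conjugate symplecticity in the
sense of formal series, as in \cite{HZ}, is a different notion from the exact
one of Theorem \ref{mod_thm}, and we make no claim about it.

Finally, variational integrators on Lie groups built from a general chart
$\tau$ were developed by Bou-Rabee and Marsden \cite{BM}, and coordinates of
the second kind were used in Lie group methods by Owren and Marthinsen
\cite{OM}. The scheme (\ref{scheme}) belongs to this family. What is added
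here is the count of its unknowns for a chart adapted to an abelian
subalgebra, and the proof that no local gradient integrator defined near the
origin can do better.

\end{document}
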